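\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\pp}{\mathfrak{p}}

\begin{document}

\title{\textbf{Quillen's conjecture and Steinberg cusp forms\\ at the primes $2$, $3$, $5$, $7$ and $13$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quillen conjectured that the mod $p$ cohomology of $\GL_n(\Lambda)$ is free over the ring of Chern classes, when $\Lambda$ is a ring of $S$-integers containing $1/p$ and $\zeta_p$. We disprove this for $\Z[i,1/2]$ in all ranks $n\ge 11$ and for $\Z[\zeta_3,1/3]$ in all ranks $n\ge15$. The earlier counterexamples for these rings start in ranks $16$ and $27$. We also disprove it for $\Z[\zeta_p,1/p]$, $p=5,7,13$, from ranks $7$, $5$, $3$ onwards. The obstruction is a cusp form that is Steinberg at $p$ and unramified elsewhere. In three of the five cases we find the form by estimating the Euler characteristic of an $S$-arithmetic unitary group.
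\end{abstract}

\section{Introduction and statement of results}

Let $p$ be a prime. Put $F=\Q(\zeta_p)$ if $p$ is odd and $F=\Q(i)$ if $p=2$, and let $\Lambda=\mathcal O_F[1/p]$. Cohomology has coefficients in $\F_p$ unless others are shown. An embedding $F\subset\mathbb C$ provides Chern classes $c_1,\dots,c_n\in H^*(\GL_n(\Lambda))$, which generate a polynomial ring. For these rings, Quillen's conjecture \cite[Conjecture 14.7]{Q} reads:
\[
C(n,p):\qquad H^*(\GL_n(\Lambda))\text{ is a free module over }\F_p[c_1,\dots,c_n].
\]

The conjecture was first studied for $\Z[1/2]$. There it holds in rank $2$ by Mitchell \cite{Mi} and in rank $3$ by Henn \cite{He2}. Dwyer \cite{Dw} refuted it in ranks $n\ge32$, and Henn and Lannes \cite{HL} have announced that it fails for $n\ge14$. Anton \cite{An} proved $C(2,3)$ and refuted $C(n,3)$ for $n\ge27$. Weiss proved $C(2,2)$, and Henn observed that Dwyer's method refutes $C(16,2)$; for both statements see \cite{He3}.

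Dwyer's method counts conjugacy classes of cyclic $p$-subgroups. It needs a cyclotomic field of $p$-power conductor with nontrivial class group, so it starts in the rank $d_p$ equal to the least degree over $F$ of such a field. This leaves the question of what happens below $d_p$.

We treat the five primes for which $X_0(p)$ has genus zero. For these there is no classical cusp form of weight two and level $p$ to work with.

\begin{theorem}\label{main}
For $p=2,3,5,7,13$, the statement $C(n,p)$ is false for every $n\ge n_p$, where $n_p$ is as follows.
\begin{center}
\begin{tabular}{c|c|c|c|c|c|}\hline
$p$ & $2$ & $3$ & $5$ & $7$ & $13$\\\hline
$\Lambda$ & $\Z[i,\frac12]$ & $\Z[\zeta_3,\frac13]$ & $\Z[\zeta_5,\frac15]$ & $\Z[\zeta_7,\frac17]$ & $\Z[\zeta_{13},\frac1{13}]$\\
$d_p$ & $16$ & $27$ & $25$ & $7$ & $13$\\
$n_p$ & $11$ & $15$ & $7$ & $5$ & $3$\\\hline
\end{tabular}
\end{center}
\end{theorem}

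Let $K$ be a CM or totally real field with a single prime $\pp$ above $p$, and let $c$ be its complex conjugation. By a \emph{Steinberg form of rank $m$ over $K$} we mean a cuspidal automorphic representation $\Pi$ of $\GL_m(\mathbb A_K)$ with these properties:
\begin{enumerate}
\item $\Pi^c\cong\Pi^\vee$, and $\Pi$ has the infinitesimal character of the trivial representation at each infinite place;
\item $\Pi_\pp$ is the Steinberg representation;
\item $\Pi$ is unramified at all other finite places.
\end{enumerate}
Theorem \ref{main} is the combination of the next two results.

\begin{theorem}\label{criterion}
Let $K\supseteq F$ be a cyclotomic field of $p$-power conductor and class number one. If there is a Steinberg form of rank $m\ge2$ over $K$, then $C(n,p)$ is false for all $n\ge m[K:F]$.
\end{theorem}

The proof, in \S\ref{sec:criterion}, shows that freeness forces every Hecke operator to act through its degree. Smith theory passes this property down to $\GL_m$ over $K$. The passage uses the Brauer homomorphism of Treumann and Venkatesh \cite{TV}, combined here with Lannes' functor $T$ because our groups have torsion. The contradiction comes from the familiar fact that the decomposition group at $\pp$ fills every $p$-extension of $K$ unramified outside $p$. Calegari and Talebizadeh Sardari \cite{CS} make a similar use of that fact.

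\begin{theorem}\label{forms}
For each of the five primes there are a field $K$ as in Theorem \ref{criterion} and a Steinberg form of rank $m\geq 2$ over $K$ with $m[K:F]\le n_p$.
\end{theorem}

For $p=5$ this follows from a known form on $G_2$, and for $p=13$ from a Hilbert modular form. The main work is for $p=2,3,7$, where we use definite unitary groups. The idea of counting Steinberg forms by Euler characteristics is due to Gross \cite{Gr2} and Gross--Pollack \cite{GP}. Definite groups also underlie the work of Henn and Lannes \cite{HL}. A product formula (Lemma \ref{product}) lets us ignore elements of order divisible by $p$ when $p=2,3$, and the remaining calculation can be done by hand.

\begin{remark}
We do not determine the least rank in which the conjecture fails. Nothing is proved here about ranks below $n_p$.
\end{remark}

\section{Preliminaries}

We use four results from the literature. The first is due to Henn, Lannes and Schwartz \cite{HLS}; compare \cite{An,He3} for rings other than $\Z[1/2]$. The hypothesis on $\Lambda$ ensures that every elementary abelian $p$-subgroup of rank $n$ is conjugate to $\mu_p^n$, whose centralizer is the diagonal group.

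\begin{proposition}\label{detect}
If $\Lambda$ is a principal ideal domain and $C(n,p)$ holds, then the restriction of $H^*(\GL_n(\Lambda))$ to the diagonal matrices is injective.
\end{proposition}

Put $V=\Z/p$. For a groupoid $Y$, let $Y^V$ be the groupoid of objects of $Y$ with an action of $V$, and let $\mathrm{ev}\colon BV\times Y^V\to Y$ be the evaluation. For a group $\Gamma$ acting cocompactly with finite stabilizers on a finite-dimensional contractible complex, Lannes' theorem says that $T_VH^*(\Gamma)\cong H^*((B\Gamma)^V)$; see \cite{He1}. As $T_VM$ is a quotient of $M\otimes H_*(BV)$, this has the following consequence.

\begin{proposition}\label{lannes}
Let $Y=B\Gamma$, where $\Gamma$ contains an $S$-arithmetic group $\GL_n(\mathcal O_K[1/p])$ with finite index. Then $H^*(Y^V)$ is spanned by the K\"unneth components of the classes $\mathrm{ev}^*x$, $x\in H^*(Y)$.
\end{proposition}

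The third result is the construction of Galois representations \cite{HT}, together with local-global compatibility at $p$ \cite{Ca}. Fix an isomorphism $\mathbb C\cong\overline\Q_p$.

\begin{proposition}\label{galois}
Let $\Pi$ be a Steinberg form of rank $m$ over a CM field $K$. Let $a_{v,j}$ be its eigenvalues for the standard Hecke operators at $v\ne\pp$. There is a semisimple representation $\rho\colon G_K\to\GL_m(\overline\Q_p)$, unramified outside $\pp$, such that Frobenius at $v$ has characteristic polynomial
\[
\sum_j(-1)^j(Nv)^{j(j-1)/2}a_{v,j}X^{m-j}.
\]
At $\pp$ it is semistable, with Hodge--Tate weights $0,\dots,m-1$ for every embedding. Its monodromy operator has rank $m-1$, and Frobenius has eigenvalues $1,N\pp,\dots,(N\pp)^{m-1}$.
\end{proposition}

The last is stable base change in the presence of a Steinberg place. See \cite{Lab} for the method, and \cite{Mok,KMSW} for the general classification that contains it. We write $K^+$ for the maximal real subfield of a CM field $K$.

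\begin{proposition}\label{bc}
Let $K$ be a CM field with a single prime above $p$, such that $K/K^+$ is unramified at the finite places outside $p$. Let $G$ be a totally definite unitary group in $m$ variables for $K/K^+$, unramified outside $p$. Suppose that $G$ has an automorphic representation that is not one-dimensional, is trivial at infinity, is Steinberg at $p$, and has hyperspecial fixed vectors elsewhere. Then there is a Steinberg form of rank $m$ over $K$.
\end{proposition}

Finally, let $K'/K$ be cyclic, with a single prime above $p$ in $K'$, which is again CM or totally real. By \cite{AC}, a Steinberg form over $K$ has a base change to $K'$. This is Steinberg at $p$, hence cuspidal, and so it is again a Steinberg form.

\section{Proof of Theorem \ref{criterion}}\label{sec:criterion}

In this section $K\supseteq F$ is cyclotomic of $p$-power conductor and has class number one. Its cyclotomic subfields then have class number one as well. Write $R_K=\mathcal O_K[1/p]$, and let $Y_n(K)\simeq B\GL_n(R_K)$ be the groupoid of free $R_K$-modules of rank $n$.

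A correspondence $T=(Y\xleftarrow{s}Z\xrightarrow{t}Y)$, with $s$ a finite covering, acts on $H^*(Y)$ as $s_!t^*$. It induces a correspondence $T^V=(Y^V\leftarrow Z^V\to Y^V)$.

\begin{lemma}\label{brauer}
We have $\mathrm{ev}^*\circ T=(1\otimes T^V)\circ\mathrm{ev}^*$.
\end{lemma}

\noindent\textbf{Proof.} Pull $s$ back to $BV\times Y^V$. The group $V$ acts on the fibres, and the covering splits as $(BV\times Z^V)\sqcup Z'$, where $V$ acts freely on the fibres of $Z'$. Transfers commute with base change, so it is enough to show that the transfer from $Z'$ is zero.

Let $\chi$ be a nontrivial character of $V$, and let $E$ be the $\chi$-isotypic part of the complex permutation bundle of $Z'$. Since $V$ acts freely, the $\chi$-component of the tautological section is a nowhere vanishing section of the pullback of $E$ to $Z'$. By the projection formula, the Euler class of $E$ annihilates the image of the transfer. On each component of $Y^V$ this class is a monic polynomial in $c_1(\chi)$, so it is not a zero divisor. \hfill$\Box$\medskip

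For a prime $v$ of $R_K$, let $T_{v,j}$ be the correspondence on $Y_n(K)$ formed by the inclusions $L'\subset L$ with $L/L'\cong(R_K/v)^j$. Here $s$ remembers $L$ and $t$ remembers $L'$. These operators commute. Put $P_v(X)=\sum_jT_{v,j}X^j$. As $Nv\equiv1\pmod p$, we have $P_v(X)=(1+X)^n$ on $H^0$.

Call $Y_n(K)$ \emph{Eisenstein} if, for all $v$ in a set of density one, the operators $T_{v,j}-\binom nj$ are nilpotent in each degree. Equivalently, $P_v(X)=(1+X)^n$ on every eigenclass with coefficients in $\overline\F_p$.

\begin{lemma}\label{free}
If $C(n,p)$ holds, then $Y_n(F)$ is Eisenstein.
\end{lemma}

\noindent\textbf{Proof.} Apply Lemma \ref{brauer} $n$ times. Consider the component of $Y_n(F)^{V^n}$ on which $V^n$ acts as the diagonal group $\mu_p^n$. This component is $Y_1(F)^n$.

The invariant submodules $L'$ arise by multiplying $j$ of the $n$ eigenlines by $v$. Since $v$ is principal, each such operation is isomorphic to the identity functor. So $T_{v,j}-\binom nj$ takes values in the kernel of restriction to the diagonal. This kernel is zero by Proposition \ref{detect}. \hfill$\Box$

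\begin{lemma}\label{descent}
\emph{(a)} If $Y_n(K)$ is Eisenstein, then so is $Y_m(K)$ for $m\le n$.

\emph{(b)} Let $w$ be the number of roots of unity of $p$-power order in $K$. Suppose that $K'=K(\zeta_{pw})$ has class number one. If $Y_{pm}(K)$ is Eisenstein, then so is $Y_m(K')$.
\end{lemma}

\noindent\textbf{Proof.} By Lemma \ref{brauer} and Proposition \ref{lannes}, if $T-\lambda$ is nilpotent in each degree on $H^*(Y)$, then so is $T^V-\lambda$ on $H^*(Y^V)$.

\textbf{(a)} Let $V$ act through $\mathrm{diag}(1_m,\zeta_p1_{n-m})$. This gives a component $Y_m(K)\times Y_{n-m}(K)$, on which $P_v^V=P_v\otimes P_v$. For an eigenclass $x$ of $Y_m(K)$, the class $x\otimes1$ yields $P_v(X)(1+X)^{n-m}=(1+X)^n$.

\textbf{(b)} Put $Y=Y_{pm}(K)$. Let $\widetilde Y$ have the same objects as $Y$, and morphism sets $\mathrm{Iso}(L_1,L_2)\times_{\mu_w}\mu_{pw}$. Then $Y\to\widetilde Y$ is a Galois covering with group $\Z/p$. The Hecke correspondences extend to $\widetilde Y$, with $\mu_{pw}$ fixing all submodules. They therefore act on the Hochschild--Serre spectral sequence, and $T_{v,j}-\binom{pm}j$ is nilpotent in each degree on $H^*(\widetilde Y)$.

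Fix a generator $z$ of $\mu_{pw}$. If $\sigma\in\mathrm{Aut}(L)$ satisfies $\sigma^p=z^p$, then $(\sigma,z^{-1})$ has order $p$ in $\widetilde Y$. To give $\sigma$ is to make $L$ a free module of rank $m$ over $R_{K'}=R_K[x]/(x^p-z^p)$. We obtain a component $Y_m(K')\times BV$ of $\widetilde Y^V$.

Invariant submodules are $R_{K'}$-submodules. So, for $v$ split in $K'$, we have $P^V_v=\prod_{v'\mid v}P_{v'}$ on this component. On an eigenclass the product equals $(1+X)^{pm}$, and hence each factor equals $(1+X)^m$. The primes $v'$ obtained in this way have density one. \hfill$\Box$

\begin{lemma}\label{noneis}
If there is a Steinberg form $\Pi$ of rank $m\ge2$ over $K$, then $Y_m(K)$ is not Eisenstein.
\end{lemma}

\noindent\textbf{Proof.} We first recall why the eigenvalues of $\Pi$ occur in $H^*(Y_m(K),\mathbb C)$; compare \cite{BFG}. Let $\mathcal H^j$ be the direct limit, over all levels at $\pp$, of the degree $j$ complex cohomology of the ad\`elic locally symmetric spaces of $\GL_m$ of level one outside $\pp$. There is a Hecke-equivariant spectral sequence
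\[
H^i(\GL_m(K_\pp),\mathcal H^j)\Longrightarrow H^{i+j}(Y_m(K),\mathbb C).
\]
By \cite{Fr} and strong multiplicity one, the $\Pi$-part of $\mathcal H^j$ is a multiple of the Steinberg representation, and it is nonzero for some $j$. The Steinberg representation has nonzero cohomology \cite[Ch.~X]{BW}. In the $\Pi$-part, the nonzero term with $i$ and $j$ largest survives.

The integral cohomology is finitely generated in each degree. So the reductions of the $a_{v,j}$ occur in $H^*(Y_m(K),\overline\F_p)$.

Suppose that $Y_m(K)$ is Eisenstein, and let $\rho$ be as in Proposition \ref{galois}. By the Chebotarev and Brauer--Nesbitt theorems, the reduction of $\rho$ has trivial semisimplification. Thus $\rho(G_K)$ is a pro-$p$ group.

The decomposition group $D$ at $\pp$ maps onto $\rho(G_K)$. Otherwise $K$ would have a cyclic extension of degree $p$, unramified outside $\pp$ and split at $\pp$, contrary to the class number hypothesis. It follows that $\rho|_D$ is semisimple.

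On the other hand, $\rho|_D$ is indecomposable, because its monodromy operator has rank $m-1$. It is also reducible. Indeed, the kernel of the monodromy operator on the filtered module is a Frobenius-stable line of slope $0$. Its Hodge number is at least $0$, hence equal to $0$ by weak admissibility. So this line defines a subrepresentation. As $m\ge2$, we have a contradiction. \hfill$\Box$\medskip

Now assume $C(n,p)$ for some $n\ge m[K:F]$. Lemma \ref{free}, Lemma \ref{descent}(a) and repeated use of Lemma \ref{descent}(b) show that $Y_m(K)$ is Eisenstein. This contradicts Lemma \ref{noneis}, and Theorem \ref{criterion} is proved.

\section{Euler characteristics of unitary groups}

In this section $K$ is cyclotomic of $p$-power conductor, or $K=\Q(\sqrt{-7})$ with $p=7$. By a \emph{lattice} we mean a totally positive unimodular hermitian module over $R_K=\mathcal O_K[1/p]$. Define
\[
e_m(K)=\sum_{L}\sum_i(-1)^i\dim H^i(\mathrm{Aut}(L),\Q),
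\]
where $L$ runs over the isometry classes of lattices of rank $m$.

\begin{lemma}\label{euler}
Suppose that $K$ has class number one and $e_m(K)\ne1$. Then $m\ge2$, and there is a Steinberg form of rank $m$ over $K$.
\end{lemma}

\noindent\textbf{Proof.} The lattices of rank $m$ form one genus, with unitary group $G$ say. Their cohomology is a sum of the groups $H^*(G(K^+_p),\pi_p)$. The sum is over the automorphic representations $\pi$ that are trivial at infinity and spherical outside $p$. By Casselman's theorem \cite[Ch.~XI]{BW}, only trivial and Steinberg $\pi_p$ contribute. These coincide if $G(K_p^+)$ is compact. If it is not compact, a $\pi$ with trivial $\pi_p$ is one-dimensional, by strong approximation.

As the class number is one, the only one-dimensional $\pi$ that contributes is the trivial one, and it contributes $1$. So some other $\pi$ has $\pi_p$ Steinberg, and Proposition \ref{bc} applies. \hfill$\Box$\medskip

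Brown's formula \cite{Br} gives
\begin{equation}\label{brown}
e_m(K)=\sum_f\chi_f .
\end{equation}
Here $f$ runs over the characteristic polynomials over $K$ of automorphisms of finite order in rank $m$. The number $\chi_f$ is the sum of the orbifold Euler characteristics of the groups $\mathrm{Aut}(L,g)$, over the classes of pairs in which $g$ has characteristic polynomial $f$.

For a CM field $M\supseteq K$, let $\eta$ be the quadratic character of $M/M^+$, and put
\begin{equation}\label{mu}
\mu_a(M)=\prod_{k=1}^a2^{-[M^+:\Q]}L^{(p)}(1-k,\eta^k).
\end{equation}
The superscript means that the Euler factors above $p$ are removed. We always have $\mu_1(M)\ge0$. If $M$ contains an imaginary quadratic field in which $p$ splits, then $\mu_a(M)=0$ for all $a\geq1$.

Write $f=\prod f_i^{a_i}$ with the $f_i$ irreducible, and put $K_i=K[x]/(f_i)$. The mass formula for the Euler--Poincar\'e measure (see \cite[\S9]{Gr1} and \cite{GP}) reads
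\begin{equation}\label{mass}
\chi_f=\prod_i\mu_{a_i}(K_i)\prod_{v\nmid p}\lambda_v(f),
\end{equation}
where $v$ runs over the primes of $K^+$. The factor $\lambda_v(f)$ is a signed sum over the classes of local pairs $(L_v,g)$. Each class is weighted by the volume of a hyperspecial subgroup of the quasi-split centralizer, divided by the volume of $\mathrm{Aut}(L_v,g)$. The signs are those of Kottwitz. They are all positive if $v$ splits in $K$, or if every $a_i=1$.

A factor $f_i$ that is prime to all the others modulo $v$ splits off and does not affect $\lambda_v$. The next lemma covers the remaining cases that we need. Let $\Phi_N$ denote the $N$th cyclotomic polynomial.

\begin{lemma}\label{local}
Let $v\nmid p$ have norm $q$ and residue characteristic $\ell$. Suppose that each $f_i$ is of the form $\Phi_{\ell^k}$. Let $m_{ij}$ be the $\ell$-adic valuation of the resultant of $f_i$ and $f_j$.

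\emph{(a)} If $v$ splits in $K$, then $\lambda_v(f)=\prod_{i<j}q^{m_{ij}a_ia_j}$.

\emph{(b)} If $v$ is inert, $f=f_1^af_2^b$ and $m_{12}=1$, then
\[
|\lambda_v(f)|\le\kappa_q\,q^{ab},\qquad \kappa_q=\frac{(1+q^{-1})^2}{1-q^{-1}}.
\]

\emph{(c)} If $v$ is inert and $f=f_1^af_2f_3$, then
\[
|\lambda_v(f)|\le(1+q^{-1})\sum_{t=0}^{m_{23}}g_t\sum_{\sigma,\tau}q^{a(\sigma+\tau)} .
\]
Here $g_0=1$ and $g_t=q^{2t}-q^{2t-2}$ for $t>0$. The inner sum is over $\sigma,\tau\ge0$ with
\[
\sigma+\tau\le m_{12}+m_{13},\qquad \sigma\le m_{12}+m_{23}-t,\qquad\tau\le m_{13}+m_{23}-t .
\]
\end{lemma}

\noindent\textbf{Proof.} In case (a), $\lambda_v$ is an orbital integral on a general linear group. Parabolic descent gives the formula, since each $\mathcal O_v[x]/(f_i)$ is a maximal order.

Let $v$ be inert. Then $K_i/K_i^+$ is unramified above $v$, with residue fields of orders $q^2$ and $q$. Let $N$ be an integral hermitian module of rank $a$ for this local extension. Suppose that its discriminant module $\Delta=N^\#/N$ has length $l$ and needs $r$ generators. Then $N$ is determined by $a$ and $\Delta$. The local density formula \cite{GY} gives, for its weight $\mathrm{wt}(N)$,
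\[
\mathrm{wt}(N)\,|U(\Delta)|=q^{al}\,\frac{u(a)}{u(a-r)},\qquad u(n)=\prod_{k=1}^n\bigl(1-(-q)^{-k}\bigr).
\]
Since $1\le u(n)\le1+q^{-1}$, we get
\begin{equation}\label{density}
\mathrm{wt}(N)\,|U(\Delta)|\le(1+q^{-1})q^{al}.
\end{equation}

A unimodular $L_v$ is recovered from $N=\ker f_1(g)$, its orthogonal complement $N'$, and an equivariant anti-isometry of their discriminant modules. Given $N$ and $N'$, there are at most $|U(\Delta)|$ of these.

In case (b), $\Delta$ is a vector space over $\F_{q^2}$ of some dimension $j\le\min(a,b)$, and $|U(\Delta)|\ge q^{j^2}$. Apply \eqref{density} to both $N$ and $N'$. The term indexed by $j$ is then at most $(1+q^{-1})^2q^{j(a+b-j)}$. The exponents are distinct integers not exceeding $ab$, and (b) follows.

In case (c), put $N_i=\ker f_i(g)$ for $i=2,3$. These have rank one, and hence weight one. The quotient $N'/(N_2\oplus N_3)$ is cyclic of some length $t\le m_{23}$. Given $N_2$, $N_3$ and $t$, there are at most $g_t$ choices for $N'$.

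Write the lengths of the discriminant modules of $N_2$ and $N_3$ as $t+\sigma$ and $t+\tau$. These lengths determine $N_2$ and $N_3$, and $\Delta$ has length $\sigma+\tau$. The two discriminant modules are cyclic, and are killed by $f_1f_3$ and $f_1f_2$ respectively. This gives the separate bounds on $\sigma$ and $\tau$. Finally, $\Delta$ is a quotient of $N'^\#/f_1(g)N'^\#$, which has length $m_{12}+m_{13}$. Now apply \eqref{density} to $N$. \hfill$\Box$\medskip

We need (c) in three cases. In the first two we keep only the constraint on $\sigma+\tau$, and use $\sum_tg_t=q^{2m_{23}}$.
\begin{equation}\label{three}
\begin{array}{lll}
q=3,& f=\Phi_1^3\Phi_3\Phi_9:& |\lambda_v|\le\frac43\cdot81\,(1+2\cdot27+3\cdot27^2)<2.5\cdot10^5,\\[3pt]
q=3,& f=\Phi_3^2\Phi_1\Phi_9:& |\lambda_v|\le\frac43\cdot9\,(1+2\cdot9+3\cdot9^2+4\cdot9^3)<4\cdot10^4,\\[3pt]
q=8,& f=\Phi_1^2\Phi_2\Phi_4:& |\lambda_v|\le\frac98\,(12417+63\cdot4225)<3.2\cdot10^5.
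\end{array}
\end{equation}

Let $W_m(K)$ be the part of the sum \eqref{brown} that comes from elements of order prime to $p$. Put $W_K(t)=\sum_{m\geq0} W_m(K)t^m$.

\begin{lemma}\label{product}
Let $K=\Q(\zeta_w)$, where $w>2$ is a power of $p$, and put $K^{(i)}=\Q(\zeta_{wp^i})$. Suppose that $e_m(K^{(i)})=1$ whenever $mp^i\le n$. Then $0<W_n(K)\le1$.
\end{lemma}

\noindent\textbf{Proof.} Factor an automorphism of finite order as $g=g_pg'$, where $g_p$ has $p$-power order and $g'$ has order prime to $p$. As $p$ is invertible, $L$ is the orthogonal sum of the kernels of the irreducible factors of the minimal polynomial of $g_p$.

The possible factors are $w$ linear ones and, for each $i\ge1$, exactly $w(1-p^{-1})$ of degree $p^i$. By means of the trace form, each summand is a lattice over the corresponding field $K^{(i)}$, with an automorphism of order prime to $p$. Hence
\[
\sum_me_m(K)t^m=W_K(t)^w\prod_{i\ge1}W_{K^{(i)}}(t^{p^i})^{w(1-1/p)} .
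\]
The same identity holds with each $K^{(i)}$ in place of $K$.

Under our hypothesis, these identities determine $\log W_{K^{(i)}}(t)$ recursively in degrees at most $n/p^i$. The solution is
\[
\log W_{K^{(i)}}(t)=\frac1{wp^i}\sum_{k\ge1}|k|_p\frac{t^k}k .
\]
To check this, note that for $\nu=v_p(k)$ we have $p^{-\nu}+(1-p^{-1})\sum_{i=1}^\nu p^{i-\nu}=1$. So, up to degree $n$, the coefficients of $\log W_K$ are positive and at most those of $-\log(1-t)$. Exponentiating gives the claim. \hfill$\Box$

\section{Proof of Theorem \ref{forms}}

The values of $\mu_a$ used below are computed from the table in Appendix A.

\subsection*{The prime $2$}

The fields $\Q(\zeta_{2^j})$ with $2\le j\le5$ have class number one. By Lemmas \ref{euler} and \ref{product}, it is enough to show that $W_{11}(\Q(i))<0$.

The possible factors of $f$ are the $\Phi_N$ with $N=1,3,5,7,9,11,15$. Any $f$ divisible by $\Phi_7$ or $\Phi_{15}$ has $\chi_f=0$, because $2$ splits in $\Q(\sqrt{-7})$ and in $\Q(\sqrt{-15})$. In $\Q(i)$ the primes $3$ and $11$ are inert and $5$ splits.

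Write $u_a=\mu_a(\Q(i))$, $v_b=\mu_b(\Q(\zeta_{12}))$ and $y_c=\mu_c(\Q(\zeta_{20}))$. The term $f=\Phi_1^{11}$ contributes $u_{11}<-199$.

For $f=\Phi_1^a\Phi_3^b\Phi_5^c$, Lemma \ref{local} gives
\[
|\chi_f|\le\tfrac83\,3^{ab}\,5^{ac}\,|u_av_by_c|,
\]
where $\kappa_3=\frac83$ can be omitted if $b=0$. Here $a=11-2b-4c$. The resulting bounds are:
\begin{center}
\begin{tabular}{c|cccccc}\hline
$b$ & $0$ & $1$ & $2$ & $3$ & $4$ & $5$\\\hline
$c=0$ & & $35.8$ & $4.0$ & $1.8$ & $1.2$ & $0.4$\\
$c=1$ & $0.4$ & $0.9$ & $0.2$ & $0.1$ & &\\
$c=2$ & $0.3$ & $0.1$ & & & &\\\hline
\end{tabular}
\end{center}

Five polynomials remain. For $\Phi_1^3\Phi_3\Phi_9$ and $\Phi_1\Phi_3^2\Phi_9$, the estimates \eqref{three} give
\[
|\chi_f|\le\frac{2.5\cdot10^5}{384\cdot12\cdot36}<1.6\qquad\text{and}\qquad|\chi_f|\le\frac{4\cdot10^4}{4\cdot288\cdot36}<1 .
\]
For each of $\Phi_1^5\Phi_9$, $\Phi_1\Phi_5\Phi_9$ and $\Phi_1\Phi_{11}$, parts (a) and (b) of Lemma \ref{local} give $|\chi_f|<0.1$.

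These bounds add up to less than $50$. Therefore $W_{11}(\Q(i))<-149$.

\subsection*{The prime $3$}

Take $K=\Q(\zeta_9)$, which has degree $3$ over $F$. Both $K$ and $\Q(\zeta_{27})$ have class number one. By Lemmas \ref{euler} and \ref{product}, it is enough to show that $W_5(K)>1$.

The possible factors of $f$ are the $\Phi_N$ with $N=1,2,4,5,8,10$. If $f$ has a quartic factor, then all $a_i=1$ and $\chi_f\ge0$. Otherwise $f=\Phi_1^a\Phi_2^b\Phi_4^c$. Replacing $g$ by $-g$ exchanges $a$ and $b$, and $a+b$ is odd. So we may take $a>b$ and double.

The only relevant $v$ is the prime above $2$. It is inert in $K$, with $q=8$ and $\kappa_8=81/56$. Write $u_a=\mu_a(K)$ and $w_c=\mu_c(\Q(\zeta_{36}))$. The main term is $2u_5>8.5$. The others are bounded as follows.
\begin{center}
\begin{tabular}{c|c|c}\hline
$(a,b,c)$ & bound for $2|\chi_f|$ & at most\\\hline
$(4,1,0)$ & $2\kappa_88^4|u_4u_1|$ & $3.52$\\
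$(3,2,0)$ & $2\kappa_88^6|u_3u_2|$ & $0.88$\\
$(3,0,1)$ & $2\kappa_88^3|u_3w_1|$ & $0.04$\\
$(1,0,2)$ & $2\kappa_88^2|u_1w_2|$ & $0.25$\\
$(2,1,1)$ & $6.4\cdot10^5|u_2u_1w_1|$ & $1.53$\\\hline
\end{tabular}
\end{center}
The last column adds up to less than $6.3$. Therefore $W_5(K)>2$.

\subsection*{The prime $7$}

Take $K=\Q(\sqrt{-7})$, which has class number one. We estimate $e_5(K)$ directly from \eqref{brown}.

Any $f$ divisible by $\Phi_3$, $\Phi_6$ or $\Phi_{12}$ has $\chi_f=0$, because $7$ splits in $\Q(\zeta_3)$. If $f$ is divisible by $\Phi_5$, $\Phi_8$ or $\Phi_{10}$, then all $a_i=1$ and $\chi_f\ge0$. If $f$ has a cubic factor, then that factor divides $\Phi_7\Phi_{14}$, and it splits off at every $v\nmid7$. In this case too $\chi_f\ge0$, since $\mu_2(K)>0$ and $2$ splits in $K$.

There remain the polynomials $\Phi_1^a\Phi_2^b\Phi_4^c$. For these, Lemma \ref{local}(a) gives the exact value
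\[
\chi_f=2^{ab+ac+bc}\,\mu_a(K)\,\mu_b(K)\,\mu_c(K(i)).
\]
Take $a>b$ and double, as before. The triples $(5,0,0)$, $(4,1,0)$, $(3,2,0)$, $(3,0,1)$, $(2,1,1)$, $(1,0,2)$ give, in this order,
\[
e_5(K)\ge\frac{228}{35}+\frac{114}{35}-\frac{16}7-\frac47+1-1=\frac{242}{35}>1 .
\]
Lemma \ref{euler} provides a Steinberg form of rank $5$ over $K$. Its base change to $\Q(\zeta_7)$ is the form we need.

\subsection*{The prime $5$}

The definite group $G_2$ over $\Q$ has an automorphic representation that is trivial at infinity, Steinberg at $5$ and unramified elsewhere \cite{Gr2,LP}. By Gross--Savin \cite{GS} and Magaard--Savin \cite{MS}, it lifts to a Steinberg form of rank $7$ over $\Q$. We base change this form to $\Q(\zeta_5)$.

\subsection*{The prime $13$}

The field $k=\Q(\sqrt{13})$ has narrow class number one, and $\zeta_k(-1)=1/6$. Consider the quaternion algebra over $k$ ramified exactly at the two real places. Its maximal orders have mass $1/12$. A maximal order containing the Hurwitz order has a unit group of order at least $12$ modulo the centre. So the class number is one, and that group has order exactly $12$.

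A group of order $12$ cannot act transitively on $\mathbb P^1(\F_{13})$. Hence there is a nonconstant quaternionic form of level $(\sqrt{13})$, and it is new. The Jacquet--Langlands correspondence gives a Hilbert cusp form of parallel weight two. It is an unramified twist of Steinberg at $(\sqrt{13})$, and is unramified elsewhere.

Its adjoint lift \cite{GJ} is a Steinberg form of rank $3$ over $k$, which we base change to $\Q(\zeta_{13})$. This completes the proof of Theorem \ref{forms}, and with it that of Theorem \ref{main}. \hfill$\Box$

\appendix
\section{Special values}

The table lists the successive factors $2^{-[M^+:\Q]}L^{(p)}(1-k,\eta^k)$, $k=1,2,\dots$, of \eqref{mu}. Thus $\mu_a(M)$ is the product of the first $a$ entries of a row. Each field is abelian, so the entries follow from $L(1-k,\chi)=-B_{k,\chi}/k$.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|l}\hline
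$p$ & $M$ & factors\\\hline
$2$ & $\Q(i)$ & $\frac14,\ \frac1{24},\ -\frac14,\ -\frac7{240},\ \frac54,\ \frac{31}{504},\ -\frac{61}4,\ -\frac{127}{480},\ \frac{1385}4,\ \frac{511}{264},\ -\frac{50521}4$\\
$2$ & $\Q(\zeta_{12})$ & $\frac1{12},\ -\frac1{24},\ \frac5{36},\ -\frac{161}{240},\ \frac{85}{12}$\\
$2$ & $\Q(\zeta_{20})$ & $\frac1{20},\ -\frac18$\\
$2$ & $\Q(\zeta_{36})$ & $\frac1{36}$\\
$2$ & $\Q(\zeta_{44})$ & $\frac1{44}$\\\hline
$3$ & $\Q(\zeta_9)$ & $\frac1{18},\ \frac1{36},\ -\frac{13}{27},\ -\frac{2587}{360},\ \frac{7201}9$\\
$3$ & $\Q(\zeta_{36})$ & $\frac1{36},\ -\frac{31}{36}$\\\hline
$7$ & $\Q(\sqrt{-7})$ & $\frac12,\ \frac14,\ -\frac87,\ -\frac{57}{40},\ 16$\\
$7$ & $\Q(\sqrt{-7},i)$ & $\frac14,\ -1$\\\hline
\end{tabular}
\end{center}

Low ranks give a check on the normalizations, though the proofs do not depend on it. For $b=1$, the signed sum in Lemma \ref{local}(b) equals $2-(-q)^a$. With this value, \eqref{mass} gives
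\[
W_m(\Q(i))=\tfrac14,\ \tfrac3{32},\ \tfrac{13}{128},\ \tfrac{83}{2048}\quad(m\le4),\qquad
W_m(\Q(\zeta_9))=\tfrac19,\ \tfrac5{81},\ \tfrac{41}{2187}\quad(m\le3).
\]
These are exactly the coefficients of the series found in the proof of Lemma \ref{product}. For $K=\Q(\sqrt{-7})$, evaluating all the terms of \eqref{brown} gives the integers $e_m(K)=1$ for $m\le4$ and $e_5(K)=9$.

\end{document}
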